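\documentclass[11pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{esint}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\euler}{\mathrm{e}}
\newcommand{\drm}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\II}{II}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
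\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{The Neumann heat kernel and Li--Yau estimates for integral Ricci and mean curvature conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove volume comparison, Poincar\'e inequalities, two-sided Gaussian bounds for the Neumann heat kernel, and a Li--Yau gradient estimate on compact Riemannian manifolds with boundary. We assume an interior rolling ball condition and integral lower bounds on the Ricci curvature and on the \emph{mean} curvature of the boundary. No ambient manifold is involved, and no bound on the sectional curvature or on the second fundamental form is required. The gradient estimate appears to be new even for non-negative Ricci curvature. Lower bounds for all Neumann eigenvalues and a precompactness theorem follow.
\end{abstract}

\section{Introduction}

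This article has two goals. One is to develop the Li--Yau theory of the Neumann heat equation under integral Ricci curvature conditions intrinsically, without embedding the manifold into a larger one. The other is to show that, given an interior rolling ball, this theory does not need a lower bound on the second fundamental form of the boundary. A lower bound on its trace is enough, and an integral one will do.

Let $M=(M^n,g)$, $n\geq2$, be a compact connected Riemannian manifold with smooth boundary $\partial M\neq\emptyset$. Distances and balls refer to the length metric $d$ of $M$, and $V(x,\ell):=\Vol(B(x,\ell))$. We write $\rho(x)$ for the lowest eigenvalue of $\Ric_x$, $\II$ for the second fundamental form of $\partial M$, and $\cH=\Tr\II$ for the mean curvature. The sign is such that $\II\geq0$ on a convex boundary. For $x\in\RR$ put $x_\pm=\max(0,\pm x)$.

Without boundary, a small $L^p$-mean of $\rho_-$ with $p>n/2$ is a good substitute for a lower Ricci bound, by the work of Gallot~\cite{Gal88}, Petersen and Wei~\cite{PW97,PW01}, and Dai, Wei and Zhang~\cite{DWZ18}. Their arguments follow minimizing geodesics, and they break down when shortest paths run into a non-convex boundary. Ricci and mean curvature do control the distance function from $\partial M$, which suffices for the first Dirichlet eigenvalue~\cite{Kas84}. Distances between points and the Neumann problem are usually treated with the full tensor $\II$, see~\cite{Che90,Won08,BT26}. We work with the following class instead.

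\begin{definition}\label{def:adm}
Fix $p>n/2$, $q>n-1$, $r>0$ and $H,K\geq0$. For $D,\epsilon>0$, we call $M$ \emph{$(D,\epsilon)$-admissible} if
\begin{enumerate}[label=(\roman*)]
\item the \emph{interior rolling $r$-ball condition} holds: for each $x\in\partial M$ there is $z\in M$ with $B(z,r)\cap\partial M=\emptyset$ and $\overline{B(z,r)}\cap\partial M=\{x\}$;
\item $\diam M\leq D$;
\item the \emph{curvature excess} $\cK$ satisfies
\[
\cK:=\int_M(\rho+K)_-^p+\int_{\partial M}(\cH+H)_-^q\leq\epsilon\Vol(M).
\]
\end{enumerate}
A constant is \emph{structural} if it depends only on $n,p,q,r,H,K$.
\end{definition}

Our first theorem describes the geometry of these manifolds.

\begin{thm}\label{main1}
There is a structural $C$, and for each $D>0$ there are $\epsilon,c_D>0$ depending only on $D$ and the structural data, such that the following holds. If $M$ is $(D,\epsilon)$-admissible, $x\in M$ and $0<\sigma\leq\ell\leq r$, then
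\begin{equation}\label{eq:vol}
V(x,\ell)\leq C\Bigl(\frac\ell\sigma\Bigr)^nV(x,\sigma),\qquad V(x,\ell)\geq c_D\,\ell^n\Vol(M).
\end{equation}
Moreover, for $B=B(x,\ell)$ and $u\in H^1(B)$ with mean value $u_B$,
\begin{equation}\label{eq:poincare}
\int_B|u-u_B|^2\leq C\ell^2\int_B|\nabla u|^2 .
\end{equation}
\end{thm}

\begin{remark}\label{rmk:first}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $\Ric\geq-K$ and $\cH\geq-H$, then $\cK=0$. All estimates with structural constants, here and below, then hold regardless of the diameter.
\item No lower volume bound is assumed, so $M$ may be collapsed.
\item The hypotheses do not control $\II$. In Example~\ref{ex:II}, $\Ric\geq0$, $|\cH|\leq1$, and $r$ and $D$ are fixed, while $\II$ has an arbitrarily negative eigenvalue at \emph{every} boundary point.
\item The rolling ball cannot be omitted. Mean convex dumbbells in $\RR^3$ with thin necks violate Theorem~\ref{main1}.
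\item The mean curvature condition cannot be omitted either. The $j$-fold cover of the planar annulus $\{1/j\leq|x|\leq4\}$ is flat, has bounded diameter and has an interior rolling $1$-ball. For $|x|=1/2$, the ratio $V(x,1)/V(x,1/4)$ is of order $j$.
\end{enumerate}
\end{remark}

\subsection*{Applications to the Neumann heat equation}

Let $\Delta\geq0$ be the Laplace--Beltrami operator, $\nu$ the inward unit normal, and $h_t(x,y)$ the fundamental solution of
\begin{equation}\label{eq:heat}
\partial_tu=-\Delta u\quad\text{on }(0,\infty)\times M,\qquad\partial_\nu u=0\quad\text{on }(0,\infty)\times\partial M.
\end{equation}
Li and Yau~\cite{LY86} proved their gradient estimate for positive solutions of~\eqref{eq:heat} when $\Ric\geq-K$ and $\II\geq0$. Building on Chen~\cite{Che90}, J.~Wang~\cite{Wan97} allowed $\II\geq-H$. He used a rolling ball whose radius is small in terms of the sectional curvature near $\partial M$. See~\cite{Wan10,CL26} for further gradient estimates under lower bounds on $\Ric$ and $\II$.

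For manifolds without boundary, Li--Yau estimates under integral and Kato conditions are due to Zhang and Zhu~\cite{ZZ17}, Rose~\cite{Ros19} and Carron~\cite{Car19}. Ramos Oliv\'e~\cite{RO19} treated domains in an ambient manifold, using the heat kernel bounds of~\cite{CKO15}. Post, Ramos Oliv\'e and Rose~\cite{PRR20} made his result uniform by constructing quantitative Sobolev extension operators. They assume rolling balls on both sides, two-sided bounds on $\II$, and two-sided bounds on the sectional curvature near the boundary. They leave open the case of an abstract manifold with boundary, which is the starting point of this article.

Intrinsic results are available under conditions of Kato type. Rose and Wei~\cite{RW20} obtain gradient and eigenvalue estimates from such a condition on $\rho_-$, a rolling ball and $\II\geq-H$. Bormann and Tewodrose~\cite{BT26} obtain doubling and Poincar\'e inequalities from a Dynkin condition on the negative parts of $\Ric$ and $\II$. Both conditions are expressed through the Neumann heat kernel itself.

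All of these gradient estimates for~\eqref{eq:heat} involve $\II$, and the reason is the identity $\partial_\nu|\nabla u|^2=2\II(\nabla u,\nabla u)$ for Neumann functions. Our main result avoids this boundary term.

\begin{thm}\label{main2}
There are structural $c,C>0$ such that the following holds whenever $M$ is $(D,\epsilon)$-admissible, with $\epsilon$ as in Theorem~\ref{main1}. For $x,y\in M$ and $0<t\leq r^2$,
\begin{gather}
\frac{c}{V(x,\sqrt t)}\,\euler^{-Cd(x,y)^2/t}\leq h_t(x,y)\leq\frac{C}{V(x,\sqrt t)}\,\euler^{-cd(x,y)^2/t},\label{eq:gauss}\\
|\nabla_xh_t(x,y)|\leq\frac{C}{\sqrt t\,V(x,\sqrt t)}\,\euler^{-cd(x,y)^2/t}.\label{eq:gradkernel}
\end{gather}
Every positive solution of~\eqref{eq:heat} satisfies
\begin{equation}\label{eq:LY}
c\,|\nabla\ln u|^2-\partial_t\ln u\leq C\Bigl(1+\frac1t\Bigr),\qquad t>0 .
\end{equation}
\end{thm}

As far as we know, \eqref{eq:gradkernel} and~\eqref{eq:LY} are new even in the pointwise situation of Remark~\ref{rmk:first}~(i).

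\begin{cor}\label{cor:eigen}
With $\epsilon$ as above, the $(D,\epsilon)$-admissible manifolds form a precompact class for the Gromov--Hausdorff distance and have uniformly bounded first Betti number. Their non-zero Neumann eigenvalues satisfy $\eta_j\geq c_D'\,j^{2/n}$ for all $j\geq1$, where $c_D'>0$ depends only on $D$ and the structural data.
\end{cor}

In the setting of~\cite{PRR20}, the two rolling balls already imply our mean curvature condition. For a complete $n$-manifold $\hat M$ without boundary, with balls $\hat B$, put
\[
\kappa_{\hat M}(p,R):=\sup_{x\in\hat M}\Bigl(\fint_{\hat B(x,R)}\rho_-^p\Bigr)^{1/p}.
\]

\begin{cor}\label{cor:domains}
Let $p>n/2$ and $0<r\leq R/4$. There is $\epsilon'=\epsilon'(n,p,r,R)>0$ with the following property. Suppose that $R^2\kappa_{\hat M}(p,R)\leq\epsilon'$. Let $\Omega\subset\hat M$ be a domain with smooth non-empty boundary and diameter at most $R/2$ in $\hat M$, with interior and exterior rolling $r$-balls. Then the conclusions of Theorems~\ref{main1} and~\ref{main2} and of Corollary~\ref{cor:eigen} hold for $M=\overline\Omega$, with constants depending only on $n,p,r,R$.
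\end{cor}

\begin{remark}
All constants can be computed from the proofs. We do not claim that $c$ in~\eqref{eq:LY} can be taken close to $1$. Note also that $\II$ can be recovered from the precise short-time behavior of the gradient of the Neumann semigroup~\cite{Wan09}. Semigroup gradient bounds that capture this behavior therefore cannot hold in our generality.
\end{remark}

\subsection*{Structure of the article}

Section~\ref{sec:collar} collects estimates for the distance $s$ to the boundary. In Section~\ref{sec:volume} we show that $s$ is almost concave along geodesics. Hence a short minimizing path that starts well inside $M$ cannot touch $\partial M$ before it meets a concentration of curvature. This gives volume comparison. In Section~\ref{sec:spin} we rotate $M$ around its boundary. The result is a closed manifold of dimension $n+1$ whose Ricci curvature satisfies a Kato condition, although the Kato constant of $\II_-$ on $M$ may be arbitrarily large. In Section~\ref{sec:gradient} we view Neumann functions as solutions of a Poisson equation on that manifold and prove Theorem~\ref{main2} and the corollaries. Two standard comparison lemmas are proved in the appendix.

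\section{Geometry of the tubular neighborhood of the boundary}\label{sec:collar}

From now on $c,C>0$ denote structural constants that may change from line to line. We rescale so that $r=3$. We may also assume
\[
q=2p-1 .
\]
Indeed, choose $p'\in(n/2,p]$ with $q':=2p'-1\leq q$. Replacing $(p,q,K,H)$ by $(p',q',K+1,H+1)$ does not increase $\cK$. We abbreviate
\[
\alpha:=1-\frac n{2p}\in(0,1),\qquad k:=(\rho+K)_-,\qquad T(E,\ell):=\{x\in M\colon d(x,E)<\ell\}.
\]
Until Corollary~\ref{cor:volume} we use only the rolling ball condition.

The next two lemmas are versions of the estimates of Petersen and Wei~\cite{PW97}. They are proved in Appendix~\ref{appendix}.

\begin{lem}\label{lem:riccati}
Let $J>0$ be smooth on an interval, and suppose that $y=J'/J$ satisfies $y'+y^2/(n-1)\leq K_0+k_0$, with a constant $K_0\geq0$ and a continuous function $k_0\geq0$. Let $\bar y\geq0$ be smooth with $\bar y'+\bar y^2/(n-1)\geq K_0$. Then $\psi=(y-\bar y)_+$ satisfies
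\[
(\psi^{2p-1}J)'+c\,\psi^{2p}J\leq Ck_0^pJ,
\]
where $c,C>0$ depend only on $n$ and $p$.
\end{lem}

\begin{lem}\label{lem:star}
Let $z\in M\setminus\partial M$ and $0<\sigma\leq\ell\leq1$. Let $S$ be a measurable union of shortest paths that start at $z$, have length at most $\ell$, and do not meet $\partial M$. Then
\[
\Vol(S)\leq C\Bigl(\frac\ell\sigma\Bigr)^n\Vol(S\cap B(z,\sigma))+C\ell^{2p}\int_Sk^p .
\]
\end{lem}

Let $s:=d(\cdot,\partial M)$. By the rolling ball condition, each normal geodesic minimizes the distance to $\partial M$ up to length $3$. Hence the normal exponential map identifies $\{s<3\}$ with $[0,3)\times\partial M$, and there $g=\drm s^2+g_s$. On this set put
\[
A:=\Hess s,\qquad a:=\Tr A=\Div\nabla s .
\]
On $\partial M$ we have $a=-\cH$. Let $J$ be the volume density of $g_s$ with respect to $g_0$. Then $\partial_sJ=aJ$, and the traced Riccati equation reads
\begin{equation}\label{eq:riccati}
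\partial_sa+|A|^2+\Ric(\nabla s,\nabla s)=0 .
\end{equation}

\begin{lem}\label{lem:collar}
There is a structural $C_0\geq1$ such that the bounded function
\[
\Psi:=k^p+(|a|-C_0)_+^{2p}\,\one_{\{s<1\}}
\]
satisfies $\int_M\Psi\leq C\cK$. Moreover, for $\ell\leq1/(4C_0)$, Borel sets $E\subset M$ and $y\in\partial M$,
\begin{align}
\Vol(E)&\leq C\Vol\bigl(T(E,2\ell)\cap\{s\geq\ell\}\bigr)+C\ell^{2p}\cK,\label{eq:lift}\\
V(y,\ell)&\leq C\ell\Area(\partial M\cap B(y,2\ell))+C\ell^{2p}\cK.\label{eq:area}
\end{align}
\end{lem}

\begin{proof}
Since $|A|^2\geq a^2/(n-1)$, Lemma~\ref{lem:riccati} applies with $K_0=K$ and $k_0=k$ along each normal geodesic, in both directions. Going inward from $s=0$, take $y=a$ and $\bar y=H+\sqrt{(n-1)K}$. Then $\psi(0)\leq(\cH+H)_-$ and $J(0)=1$. Going outward, with parameter $t=2-s$, take $y=-a$ and $\bar y=(n-1)/t+\sqrt{(n-1)K}$. Then $\psi$ vanishes near $t=0$. Integrating along the geodesics and over $\partial M$ gives the first claim.

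Fix a normal geodesic, and let $J^*$ and $J_*$ be the maximum and minimum of $J$ on $[0,2\ell]$. By H\"older's inequality,
\[
J^*-J_*\leq\int_0^{2\ell}|a|J\leq\frac12J^*+\Bigl(\int_0^{2\ell}\Psi J\Bigr)^{\frac1{2p}}(2\ell J^*)^{1-\frac1{2p}} .
\]
Young's inequality gives
\[
\ell J^*\leq C\ell J_*+C\ell^{2p}\int_0^{2\ell}\Psi J .
\]
To get~\eqref{eq:lift}, integrate this over the normal geodesics that meet $E\cap\{s<\ell\}$, and use $\ell J_*\leq\int_\ell^{2\ell}J$. To get~\eqref{eq:area}, integrate over those that start in $B(y,2\ell)$, and use $J_*\leq1$.
\end{proof}

The full Hessian $A$ is controlled only in $L^2$. Let $\phi\geq0$ be Lipschitz with support in $\{s<1\}$. The divergence theorem for $\phi\nabla s$ and for $\phi a\nabla s$, together with~\eqref{eq:riccati}, gives
\begin{align}
\int_{\partial M}\phi&=-\int_M(\partial_s\phi+a\phi),\label{eq:div}\\
\int_M\phi|A|^2&\leq\int_M\bigl(\rho_-\phi+a^2\phi+a\,\partial_s\phi\bigr)-\int_{\partial M}\cH\phi.\label{eq:bochner}
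\end{align}
This says nothing about the boundary values of $A$, as the following example shows.

\begin{example}\label{ex:II}
Let $n\geq4$ and $L\geq1$. Choose a smooth $b\geq0$ on $[0,1]$, supported in $[0,1/(3L^2)]$, with $b(0)=L$ and $b'\leq-b$. Put $a(s)=3\int_s^1b^2$. Then $0\leq a\leq b/L\leq1$. Define $f_1,f_2$ by $f_i(0)=0$, $f_1'=b$ and $(n-2)f_2'=a-b$. On $[0,1]\times S^1\times S^{n-2}$ consider
\[
g=\drm s^2+\euler^{2f_1}g_{S^1}+\delta^2\euler^{2f_2}g_{S^{n-2}} .
\]
The eigenvalues of its Ricci tensor are
\[
2b^2-\frac{(a-b)^2}{n-2},\qquad-b'-ab,\qquad(n-3)\delta^{-2}\euler^{-2f_2}-f_2''-af_2' .
\]
They are non-negative if $\delta$ is small. The metric is a product near $s=1$, so we can double it there. The resulting manifold has $\Ric\geq0$, $\cH=-a(0)\in[-1,0]$, an interior rolling $\frac12$-ball, and diameter bounded independently of $L$. But $\II=-L$ in the direction of $S^1$. Averaging over $x$ shows that, for every $\tau>0$,
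\[
\sup_x\int_0^\tau\!\!\int_{\partial M}h_t(x,\cdot)\II_-\,\drm t\geq L\tau\,\frac{\Area(\partial M)}{\Vol(M)}\geq cL\tau,
\]
where $\II_-$ is the negative part of the lowest principal curvature. Thus no Kato or Dynkin condition on $\II_-$ holds uniformly in $L$.
\end{example}

\section{Shortest paths near the boundary and volume comparison}\label{sec:volume}

Let $z$ be a point with $0<s(z)\leq1/2$, and put $\sigma_z:=s(z)/10$. We call $z$ \emph{good} if
\[
\sigma_z^n\int_{B(z,\sigma_z)}\Psi\leq V(z,\sigma_z),
\]
and \emph{bad} otherwise. Near a good point, $s$ is almost concave along \emph{every} minimizing geodesic. The proof is a quantitative form of the Pythagorean estimate in the almost splitting theorem of Cheeger and Colding~\cite{CC96}; see~\cite{PW01} for integral curvature.

\begin{lem}\label{lem:concave}
Put $\beta:=\alpha/(4n(n+1))$. If a good point $z$ is the midpoint of a shortest path from $x$ to $y$ of length $s(z)/50$, then
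\[
s(x)+s(y)-2s(z)\leq Cs(z)^{1+\beta}.
\]
\end{lem}

\begin{proof}
Put $\omega:=\sigma_z^{\alpha/2}$. Since $s$ is $1$-Lipschitz, we may assume that $\omega$ is smaller than any given structural constant. For this proof, rescale the metric and $s$ so that $B(z,\sigma_z)$ becomes the unit ball $B$, and let $V$ be its volume. Now $d(x,z)=d(y,z)=1/10$, and because $z$ is good,
\[
\fint_B\bigl(|a|^{2p}+\rho_-^p\bigr)\leq C\sigma_z^{2p-n}=C\omega^{4p}.
\]
Use~\eqref{eq:bochner} with a cut-off function in $B$, and then the Cauchy--Schwarz inequality. Also apply Lemma~\ref{lem:star} to $B$ and absorb its error term. This gives
\begin{equation}\label{eq:goodball}
\int_{B(z,3/4)}|A|\leq C\omega V,\qquad V(z,\mu)\geq c\mu^nV\quad(0<\mu\leq1).
\end{equation}

\emph{Step 1.} Write $d_x=d(x,\cdot)$ and define, almost everywhere,
\[
e_x:=\langle\nabla(d_x^2/2),\nabla s\rangle-s+s(x).
\]
Use polar coordinates on $B(x,1/2)\subset B(z,3/4)$, with radial variable $t$ and density $J_x$. Put $\psi=(J_x'/J_x-(n-1)/t)_+$. Lemma~\ref{lem:riccati} with $K_0=0$ and $k_0=\rho_-$ gives $\int_{B(x,1/2)}\psi\leq C\omega V$.

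Along a minimizing ray, $|e_x|\leq2t$ and $e_x'=tA(\partial_t,\partial_t)$. Let $\lambda:=\omega^{1/n}$ and $\tilde e(t):=e_x(t)-e_x(\lambda)$. For $\lambda\leq t\leq1/2$,
\[
\bigl(|\tilde e|J_xt^{1-n}\bigr)'\leq2\lambda^{1-n}(|A|+\psi)J_x .
\]
Since $\tilde e(\lambda)=0$, we get $|\tilde e|J_x\leq2\lambda^{1-n}\int(|A|+\psi)J_x\,\drm t$, the integral being taken along the ray. Integrating in $t$ and over all rays yields
\[
\int_{B(x,1/2)}|e_x|\leq2\lambda V+C\lambda^{1-n}\omega V\leq C\lambda V .
\]
The same holds for $e_y$. Hence $e:=|e_x|+|e_y|+|a|$ satisfies $\int_{B(z,1/5)}e\leq C\lambda V$.

\emph{Step 2.} Let $\Phi_t$ be the flow of $\nabla s$, and let $\mu:=\lambda^{1/(n+1)}\leq1/10$. As long as $\int_0^te(\Phi_{t'}z')\,\drm t'\leq1$, the Jacobian of $\Phi_t$ at $z'$ is at least $\euler^{-1}$. By a change of variables and~\eqref{eq:goodball},
\[
\int_{B(z,\mu)}\min\Bigl(1,\int_0^{1/10}e(\Phi_tz')\,\drm t\Bigr)\drm z'\leq\int_{B(z,1/5)}e\leq C\mu\,V(z,\mu).
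\]
As $\mu$ is small, there is $z'\in B(z,\mu)$ with $\int_0^{1/10}e(\Phi_tz')\,\drm t\leq C\mu$. By Fubini's theorem we may also require that $d_x$ and $d_y$ are differentiable at $\Phi_tz'$ for almost all $t$.

The function $F:=(d_x^2+d_y^2)/2$ satisfies $F\geq d(x,y)^2/4=F(z)$ and
\[
\langle\nabla F,\nabla s\rangle=2s-s(x)-s(y)+e_x+e_y .
\]
Suppose that $\delta:=s(x)+s(y)-2s(z)$ is positive, and put $\tau:=\delta/2\leq1/10$. Then
\[
F(z)\leq F(\Phi_\tau z')\leq F(z')-\delta\tau+\tau^2+C\mu\leq F(z)-\frac{\delta^2}4+C\mu .
\]
Thus $\delta\leq C\mu^{1/2}=C\sigma_z^\beta$. Scaling back proves the claim.
\end{proof}

\begin{lem}\label{lem:touch}
There is a structural $\ell_0\leq\min(1/20,1/(4C_0))$ with the following property. Let $\ell\leq\ell_0$, and let $\gamma$ be a unit speed shortest path of length less than $10\ell$ that starts in $\{s\geq\ell\}$ and ends in $M\setminus\partial M$. If $\gamma$ meets $\partial M$, for the first time at $t_1$, then $\gamma(t)$ is bad for some $t<t_1$.
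\end{lem}

\begin{proof}
Put $f=s\circ\gamma$, so that $f(t)\leq t_1-t<10\ell$ on $[0,t_1]$. Shortest paths in a Riemannian manifold with boundary are $C^1$~\cite{AA81}. Since $f\geq0$ and $t_1$ is an interior time, $f'(t_1)=0$.

Let $\phi(\xi)=\xi-\xi^{1+\beta/2}$. Take $\ell_0$ so small that $1/2\leq\phi'\leq1$ on $[0,20\ell_0]$. The function
\[
t\mapsto\phi(f(t))-\frac{t_1-t}{100}
\]
is positive on $[0,\ell/2]$, vanishes at $t_1$, and is negative just before $t_1$. So its minimum over $[0,t_1]$ is attained at some $t_*\in(\ell/2,t_1)$. Put $\sigma=f(t_*)>0$ and $\tau=\sigma/100$. Then $t_*\pm\tau\in(0,t_1)$, and minimality gives
\[
f(t_*\pm\tau)\geq\phi^{-1}\bigl(\phi(\sigma)\mp\tau/100\bigr).
\]
Between these two arguments, $(\phi^{-1})''\geq c\sigma^{\beta/2-1}$. Therefore
\[
f(t_*+\tau)+f(t_*-\tau)-2f(t_*)\geq c\sigma^{1+\beta/2}.
\]
If $\gamma(t_*)$ were good, Lemma~\ref{lem:concave} would bound the left-hand side by $C\sigma^{1+\beta}$. Since $\sigma<10\ell_0$, this is impossible for small $\ell_0$.
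\end{proof}

We can now prove a comparison estimate that needs no smallness of $\cK$.

\begin{prop}\label{prop:comparison}
For every non-empty $E\subset M$ and $0<\sigma\leq\ell\leq\ell_0$,
\[
\Vol(T(E,\ell))\leq C\Bigl(\frac\ell\sigma\Bigr)^n\Vol(T(E,\sigma))+C\ell^n\cK .
\]
\end{prop}

\begin{proof}
Choose a finite set $Y\subset T(E,\sigma/2)\setminus\partial M$ with $E\subset T(Y,\ell)$. Next consider the bad points $z$ with $s(z)\leq10\ell$. Their radii $\sigma_z$ are bounded away from zero, because $\Psi$ is bounded. By Vitali's covering lemma there are finitely many of them, $z_i$ with radii $\sigma_i\leq\ell$, such that the balls $B(z_i,\sigma_i)$ are disjoint and the balls $B(z_i,5\sigma_i)$ cover all these points. Let $Z:=Y\cup\{z_i\}_i$.

Let $x\in T(E,3\ell)$ with $s(x)\geq\ell$, and let $\gamma$ be a shortest path from $x$ to $Z$. Its length is less than $4\ell$. We claim that $\gamma$ does not meet $\partial M$. Otherwise, by Lemma~\ref{lem:touch}, it passes through a point $\gamma(t)\in B(z_i,5\sigma_i)$ before it does so. The rest of $\gamma$ then has length $d(\gamma(t),Z)<5\sigma_i$. But $s(\gamma(t))>s(z_i)-5\sigma_i=5\sigma_i$, a contradiction.

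For $z\in Z$, let $S_z$ be the union of all shortest paths to $Z$ that end at $z$, have length less than $4\ell$, and avoid $\partial M$. These sets are $\sigma$-compact, and they cover $T(E,3\ell)\cap\{s\geq\ell\}$. They overlap only in null sets, since at most one such path starts at a point where $d(\cdot,Z)$ is differentiable. Apply Lemma~\ref{lem:star} to each $S_z$, with inner radius $\sigma/2$ for $z\in Y$ and $\sigma_i$ for $z=z_i$. Summing, we obtain
\[
\Vol\bigl(T(E,3\ell)\cap\{s\geq\ell\}\bigr)\leq C\Bigl(\frac\ell\sigma\Bigr)^n\Vol(T(E,\sigma))+C\ell^n\sum_i\frac{V(z_i,\sigma_i)}{\sigma_i^n}+C\ell^{2p}\cK .
\]
The $z_i$ are bad and their balls are disjoint, so the sum is at most $\int_M\Psi\leq C\cK$. Now use~\eqref{eq:lift} for the set $T(E,\ell)$.
\end{proof}

\begin{cor}\label{cor:volume}
For each $D$ there is $\epsilon>0$, depending only on $D$ and the structural data, such that every $(D,\epsilon)$-admissible manifold satisfies~\eqref{eq:vol} and
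\begin{equation}\label{eq:morrey}
\fint_{B(x,\ell)}\bigl(\rho_-+|A|^2\one_{\{s<1/2\}}\bigr)\leq C\ell^{\alpha-2},\qquad x\in M,\quad0<\ell\leq\tfrac18 .
\end{equation}
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:comparison} to a closed ball $E$, with $\ell=2\sigma=\ell_0$. Since $M$ is a length space, this gives
\begin{equation}\label{eq:growth}
V(x,R+\ell_0/2)\leq CV(x,R)+C\cK,\qquad R\geq\ell_0/2 .
\end{equation}
Iterate this up to radius $D$, and then use the proposition with $E=\{x\}$. We get
\[
\Vol(M)\leq C_D\bigl(\sigma^{-n}V(x,\sigma)+\cK\bigr),\qquad0<\sigma\leq3,
\]
where $C_D$ depends only on $D$ and the structural data. With $\epsilon=c_D:=1/(2C_D)$ it follows that
\begin{equation}\label{eq:absorb}
\sigma^n\cK\leq c_D\,\sigma^n\Vol(M)\leq V(x,\sigma),\qquad0<\sigma\leq3 .
\end{equation}
Inserting~\eqref{eq:absorb} into the proposition proves~\eqref{eq:vol} for $\ell\leq\ell_0$. A structural number of applications of~\eqref{eq:growth} extends it to $\ell\leq3$.

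By~\eqref{eq:absorb} and Lemma~\ref{lem:collar}, the means of $\rho_-^p$ and $|a|^{2p}\one_{\{s<1\}}$ over $B(x,2\ell)$ are at most $C\ell^{-n}=C\ell^{2p(\alpha-1)}$. This bounds the first term in~\eqref{eq:morrey}. For the second, we may assume that $B(x,\ell)$ meets $\{s<1/2\}$. Take $\phi=\min(1,(2-d(x,\cdot)/\ell)_+)$ and write $V=V(x,\ell)$. The volume integral on the right of~\eqref{eq:bochner} is at most $C\ell^{\alpha-2}V$. Also, \eqref{eq:div} gives $\int_{\partial M}\phi\leq CV/\ell$. Finally,
\[
-\cH\leq H+\ell^{\alpha-1}+\ell^{(1-\alpha)(q-1)}(\cH+H)_-^q,\qquad(1-\alpha)(q-1)=n+2\alpha-2 .
\]
By~\eqref{eq:absorb}, the boundary term in~\eqref{eq:bochner} is therefore at most $C\ell^{\alpha-2}V$ as well.
\end{proof}

From now on $M$ is $(D,\epsilon)$-admissible with this $\epsilon$.

\section{Rotation around the boundary and the proof of Theorem~\ref{main1}}\label{sec:spin}

We use two known results. The first goes back to Grigor'yan and Saloff-Coste. In the generality needed here it can be found in~\cite{Stu95,Stu96,HSC01}.

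\begin{thm}\label{thm:GSC}
Suppose that a compact Riemannian manifold, possibly with boundary, satisfies volume doubling and the Poincar\'e inequality~\eqref{eq:poincare} on all balls of radius at most $R$. Then the following hold, with constants depending only on those in the hypotheses.
\begin{enumerate}[label=(\alph*)]
\item For $t\leq R^2$, the Neumann heat kernel satisfies~\eqref{eq:gauss}, and $t|\partial_th_t|$ satisfies the upper bound in~\eqref{eq:gauss}.
\item If $\ell\leq R$ and $v\geq0$ is weakly subharmonic in $B(x,\ell)$, then $\sup_{B(x,\ell/2)}v^2\leq C\fint_{B(x,\ell)}v^2$. Here test functions are not required to vanish on the boundary of the manifold.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Section~3]{Car19}, \cite[Section~4]{CMT23}}]\label{thm:kato}
Let $N$ be a closed manifold with heat kernel $h^N$, balls $B^N$ of volume $V^N$, and lowest Ricci eigenvalue $\rho^N$. Suppose that
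\[
\mathrm k_\tau(N):=\sup_{x\in N}\int_0^\tau\!\!\int_Nh^N_t(x,\cdot)\,\rho^N_-\,\drm t\leq\frac1{16\dim N}.
\]
Then the following hold, with constants depending only on $\dim N$.
\begin{enumerate}[label=(\alph*)]
\item Balls of radius at most $\sqrt\tau$ satisfy volume doubling and the Poincar\'e inequality.
\item $h_t^N(x,y)+\sqrt t\,|\nabla_xh_t^N(x,y)|\leq CV^N(x,\sqrt t)^{-1}\euler^{-cd(x,y)^2/t}$ for $t\leq\tau$.
\item For $x\in N$ and $\ell<\sqrt\tau$ there is a $C^2$ function $\chi$, equal to $1$ on $B^N(x,\ell/2)$ and to $0$ outside $B^N(x,\ell)$, with $|\nabla\chi|^2+|\Delta\chi|\leq C\ell^{-2}$.
\end{enumerate}
\end{thm}

The gradient bound in (b) is obtained by inserting Theorem~\ref{thm:GSC}~(a) into the Li--Yau inequality of~\cite{Car19}.

We now construct $N$. Warping with a circle is a familiar device in scalar curvature geometry, see~\cite{GL83}. Here we let the circle shrink to a point over the boundary. Fix a smooth, concave, non-decreasing function $m$ on $[0,\infty)$ such that $m(t)=t$ on $[0,1/4]$ and $m$ is constant on $[1/2,\infty)$. Let $N$ be obtained from $M\times S^1$ by collapsing each circle over $\partial M$, and let $\pi\colon N\to M$ be the projection.

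To obtain a smooth metric, fix a smooth $\zeta\colon[0,\infty)\to[0,\infty)$ with $\zeta=0$ near $0$, $\zeta(t)\leq t$, and $\zeta(t)=t$ for $t\geq1$. For small $\delta>0$, let $g^\delta=\drm s^2+g_{\delta\zeta(s/\delta)}$ on $\{s<\delta\}$ and $g^\delta=g$ elsewhere. Equip $N$ with
\[
g^\delta+m(s)^2\,\drm\theta^2 .
\]
Near $\partial M$ this is the product of $\partial M$ with a flat disc, so $N$ is a smooth closed Riemannian manifold of dimension $n+1$.

As $\delta\to0$, $g^\delta\to g$ uniformly, the first derivatives of $g^\delta$ stay bounded, and its curvature is $O(1/\delta)$. These bounds depend on $M$. We always take $\delta$ sufficiently small depending on $M$, and no structural constant depends on $\delta$. We write $\tilde x\in N$ for the point over $x\in M$ with $\theta=0$.

\begin{lem}\label{lem:means}
For $x\in M$, $\ell\leq1/16$ and measurable $f\geq0$,
\[
\fint_{B^N(\tilde x,\ell)}f\circ\pi\leq C\fint_{B(x,2\ell)}f\,\min(1,s/\ell).
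\]
\end{lem}

\begin{proof}
The ball $B^N(\tilde x,\ell)$ projects into $B(x,2\ell)$. We claim that it meets the circle over $y$ in a set of length at most $C\min(\ell,s(y))$. The whole circle has length $2\pi m(s(y))\leq2\pi s(y)$. If $m(s(x))\leq2\ell$, this is at most $6\pi\ell$, because $m(s)$ is $1$-Lipschitz on $N$. Otherwise $m(s)$ stays between $\frac12m(s(x))$ and $\frac32m(s(x))$ on the ball. Then $|\theta|\leq2\ell/m(s(x))$ there, and the length is at most $6\ell$.

It remains to show $V^N(\tilde x,\ell)\geq c\ell V(x,2\ell)$. Moving along a normal geodesic if necessary, choose $x'$ with $d(x,x')\leq\ell/8$ and $s(x')\geq\ell/8$. Over each point of $B(x',\ell/16)$, the ball $B^N(\tilde x,\ell)$ contains an arc of length $c\ell$. Now use~\eqref{eq:vol}.
\end{proof}

\begin{prop}\label{prop:kato}
There is a structural $\tau_0>0$ such that $\mathrm k_{\tau_0}(N)\leq1/(16(n+1))$ for all sufficiently small $\delta$.
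\end{prop}

\begin{proof}
Where $s\geq\delta$, the Ricci tensor of $N$ equals $\Ric-m^{-1}\Hess m$ in the directions of $M$ and $-m^{-1}\Tr\Hess m$ along the circle, with no mixed terms. We have $\Hess m=m'A+m''\drm s^2$, $m''\leq0$ and $0\leq m'/m\leq1/s$. Using the same formulas for $g^\delta$ on $\{s<\delta\}$, we get
\[
\rho^N_-\leq\rho_-+C\,\frac{|A|}s\,\one_{\{s<1/2\}}+\frac{C_M}s\,\one_{\{s<\delta\}},
\]
where $C_M$ depends on $M$ but not on $\delta$. The weight in Lemma~\ref{lem:means} turns $1/s$ into $1/\ell$. So by~\eqref{eq:morrey}, for $\ell\leq1/16$,
\[
\fint_{B^N(\tilde x,\ell)}\rho^N_-\leq C\ell^{\alpha/2-2}+\frac{CC_M}\ell\fint_{B(x,2\ell)}\one_{\{s<\delta\}} .
\]
The last term is at most $\ell^{\alpha/2-2}$ for all $x$ and $\ell$, provided $\delta$ is small. Indeed, this is clear for $\ell$ below a threshold that depends only on $C_M$ and the structural data. Above that threshold, the mean tends to zero uniformly as $\delta\to0$. By rotational symmetry, all balls in $N$ of radius $\ell\leq1/16$ therefore satisfy
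\begin{equation}\label{eq:morreyN}
\fint_{B^N}\rho_-^N\leq C\ell^{\alpha/2-2}.
\end{equation}

The function $\tau\mapsto\mathrm k_\tau(N)$ is continuous, non-decreasing, and vanishes at $0$. Let $\tau\leq16^{-2}$ be maximal with $\mathrm k_\tau(N)\leq1/(16(n+1))$, so that Theorem~\ref{thm:kato} applies. For $t\leq\tau$, cover $N$ by balls of radius $\sqrt t$ with bounded overlap. Local doubling implies that $V^N(x,j\sqrt t)/V^N(x,\sqrt t)$ grows at most exponentially in $j$. Hence the Gaussian upper bound and~\eqref{eq:morreyN} give
\[
\int_Nh_t^N(x,\cdot)\,\rho_-^N\leq Ct^{\alpha/4-1},\qquad\text{and so}\qquad\mathrm k_\tau(N)\leq C\tau^{\alpha/4}.
\]
Either $\tau=16^{-2}$ or $\mathrm k_\tau(N)=1/(16(n+1))$. In both cases $\tau$ has a structural lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Only~\eqref{eq:poincare} remains. Let $u$ be smooth, and let $B=B(x_0,\ell)$ with $\ell$ below a small structural constant. Denote by $u_t(x)$ the mean of $u\circ\pi$ over $B^N(\tilde x,t)$. By Proposition~\ref{prop:kato}, Theorem~\ref{thm:kato}~(a) and Lemma~\ref{lem:means}, for $x\in B$ and $t\leq\ell$,
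\begin{align*}
|u_t(x)-u_{t/2}(x)|^2&\leq Ct^2\fint_{B(x,2t)}|\nabla u|^2,\\
|u_\ell(x)-u_{3\ell}(x_0)|^2&\leq C\ell^2\fint_{B(x_0,6\ell)}|\nabla u|^2 .
\end{align*}
By Fubini's theorem and~\eqref{eq:vol}, the first line gives $\|u_t-u_{t/2}\|_{L^2(B)}\leq Ct\|\nabla u\|_{L^2(B(x_0,3\ell))}$. Summing over $t=2^{-j}\ell$, $j\geq0$, we find
\[
\|u-u_{3\ell}(x_0)\|_{L^2(B)}\leq C\ell\,\|\nabla u\|_{L^2(B(x_0,6\ell))}.
\]
This is a weak Poincar\'e inequality on small balls. In a locally doubling length space, it extends by chaining to any bounded range of radii, and it implies the inequality with the same ball on both sides~\cite[Section~9]{HK00}.
\end{proof}

\section{Gradient estimates for the Neumann heat equation}\label{sec:gradient}

Let $u$ be smooth on $M$ with $\partial_\nu u=0$. Put $w:=\partial_su$ on $\{s<1/2\}$ and $w:=0$ elsewhere. The function $U=u\circ\pi$ is $C^{1,1}$ on $N$, because $w=0$ on $\partial M$, and
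\begin{equation}\label{eq:lapN}
\Delta_NU=\Delta_{g^\delta}u-\frac{m'}m\,w .
\end{equation}
To use the gradient estimates on $N$, we have to show that $w$ decays at the boundary. We do this in an averaged sense, by means of an equation for $w$ that contains neither the Ricci tensor nor derivatives of $A$.

\begin{lem}\label{lem:commutator}
For $\phi\in C_c^\infty(\{0<s<1/2\})$,
\[
\int_M\langle\nabla w,\nabla\phi\rangle=\int_M\langle X,\nabla\phi\rangle,\qquad X:=2A\nabla u-a\nabla u-(\Delta u)\nabla s .
\]
\end{lem}

\begin{proof}
We have $\nabla(\partial_sf)=\nabla_{\nabla s}\nabla f+A\nabla f$ for every smooth $f$. Hence
\[
\langle\nabla w,\nabla\phi\rangle+\langle\nabla u,\nabla(\partial_s\phi)\rangle=\partial_s\langle\nabla u,\nabla\phi\rangle+2A(\nabla u,\nabla\phi).
\]
Integrate by parts in the second term on the left and in the first term on the right.
\end{proof}

\begin{lem}\label{lem:dirichlet}
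There are structural $\ell_1\in(0,1/8]$ and $\vartheta\in(0,1)$ with the following property. Let $y\in\partial M$, $\ell\leq\ell_1$, $B=B(y,\ell)$, and let $v\in H^1(B)$ vanish on $B\cap\partial M$. Then
\begin{equation}\label{eq:friedrichs}
\int_Bv^2\leq C\ell^2\int_B|\nabla v|^2 .
\end{equation}
If $v$ is also harmonic in $B\setminus\partial M$, then $\sup_{B(y,\vartheta\ell)}|v|\leq\frac12\bigl(\fint_Bv^2\bigr)^{1/2}$.
\end{lem}

\begin{proof}
Let $\phi$ be a cut-off function in $B$ with $\phi=1$ on $B(y,\ell/2)$ and $|\nabla\phi|\leq4/\ell$. By~\eqref{eq:area}, \eqref{eq:absorb} and~\eqref{eq:vol}, we have $\int_{\partial M}\phi\geq c\Vol(B)/\ell$ if $\ell_1$ is small. The integral of $\Div(v\phi\nabla s)$ vanishes. Together with~\eqref{eq:div}, this gives
\[
v_B\int_{\partial M}\phi=\int_B\phi\,\partial_sv+\int_B(v-v_B)(\partial_s\phi+a\phi).
\]
By~\eqref{eq:poincare} and~\eqref{eq:morrey}, the right-hand side is at most $C\Vol(B)(\fint_B|\nabla v|^2)^{1/2}$ in absolute value. This bounds $v_B$, and~\eqref{eq:friedrichs} follows from~\eqref{eq:poincare}.

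For the second claim we use Moser's logarithmic argument. A harmonic $v$ is smooth up to $B\cap\partial M$. For $\lambda>0$, the function $(v^2+\lambda)^{1/2}$ is subharmonic with vanishing normal derivative. Hence $|v|$ is weakly subharmonic in $B$, and Theorem~\ref{thm:GSC}~(b) gives
\[
S:=\sup_{B(y,\ell/2)}|v|\leq C\Bigl(\fint_Bv^2\Bigr)^{1/2}.
\]
For $S'>S$, the function $f=-\ln(1-|v|/S')\geq0$ vanishes on $\partial M$ and satisfies $\Delta f\leq-|\nabla f|^2$ weakly in $B(y,\ell/2)$. Testing with the square of a cut-off function gives $\fint_{B(y,\ell/4)}|\nabla f|^2\leq C\ell^{-2}$. By~\eqref{eq:friedrichs} and Theorem~\ref{thm:GSC}~(b), $f\leq C$ on $B(y,\ell/8)$. Letting $S'\to S$ yields $\sup_{B(y,\ell/8)}|v|\leq(1-c)S$. Repeat this step a structural number of times.
\end{proof}

\begin{lem}\label{lem:dini}
Let $y\in\partial M$ and $W(t):=(\fint_{B(y,t)}w^2)^{1/2}$. For $\ell\leq\ell_1$,
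\[
\int_0^\ell W(t)\,\frac{\drm t}t\leq C\Bigl(W(\ell)+\ell^{\alpha/2}\sup_{B(y,\ell)}|\nabla u|+\ell\sup_{B(y,\ell)}|\Delta u|\Bigr).
\]
\end{lem}

\begin{proof}
We use Campanato's method. Let $t\leq\ell$ and $B=B(y,t)$. Let $w_0\in H^1_0(B\setminus\partial M)$ solve $\int\langle\nabla w_0,\nabla\phi\rangle=\int\langle X,\nabla\phi\rangle$ for all $\phi$ in that space. Then $\|\nabla w_0\|_{L^2(B)}\leq\|X\|_{L^2(B)}$. By~\eqref{eq:friedrichs} and~\eqref{eq:morrey},
\[
\Bigl(\fint_Bw_0^2\Bigr)^{1/2}\leq CE(t),\qquad E(t):=t^{\alpha/2}\sup_{B(y,\ell)}|\nabla u|+t\sup_{B(y,\ell)}|\Delta u| .
\]
By Lemma~\ref{lem:commutator}, $w-w_0$ is harmonic, and it vanishes on $B\cap\partial M$. So Lemma~\ref{lem:dirichlet} and~\eqref{eq:vol} give
\[
W(\vartheta t)\leq\tfrac12W(t)+CE(t).
\]
Summing over $t=\vartheta^j\ell$ yields $\sum_{j\geq0}W(\vartheta^j\ell)\leq2W(\ell)+CE(\ell)$. By~\eqref{eq:vol}, the integral in the claim is at most $C$ times this sum.
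\end{proof}

\begin{prop}\label{prop:lipschitz}
There is a structural $\ell_2>0$ such that, for all smooth $u$ with $\partial_\nu u=0$, all $x_0\in M$ and all $R\leq\ell_2$,
\[
|\nabla u(x_0)|\leq C\Bigl(R^{-1}\sup_{B(x_0,R)}|u|+R\sup_{B(x_0,R)}|\Delta u|\Bigr).
\]
\end{prop}

\begin{proof}
We require $\ell_2\leq\min(\ell_1,\sqrt{\tau_0})/40$. Let $x\in M\setminus\partial M$ and $\ell\leq\ell_2$, and put
\[
G:=\sup_{B(x,20\ell)}|\nabla u|,\qquad Q:=\ell^{-1}\sup_{B(x,20\ell)}|u|+\ell\sup_{B(x,20\ell)}|\Delta u| .
\]
Because of the Neumann condition, Caccioppoli's inequality holds up to the boundary. It gives
\begin{equation}\label{eq:cacc}
\fint_{B(x,10\ell)}|\nabla u|^2\leq CQ^2 .
\end{equation}

\emph{Step 1: a potential estimate on $N$.} Let $\chi$ be the cut-off function of Theorem~\ref{thm:kato}~(c) for $B^N(\tilde x,\ell)$. Then
\[
\chi U=\euler^{-\ell^2\Delta_N}(\chi U)+\int_0^{\ell^2}\euler^{-t\Delta_N}\Delta_N(\chi U)\,\drm t .
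\]
For $z\in B^N(\tilde x,\ell)$, Theorem~\ref{thm:kato}~(a) and~(b) give
\[
\int_0^{\ell^2}|\nabla h_t^N(\tilde x,z)|\,\drm t\leq C\int_{d(\tilde x,z)}^{2\ell}\frac{\drm t}{V^N(\tilde x,t)};
\]
to see this, split the left-hand integral at $t=d(\tilde x,z)^2$. The derivatives of $\chi$ vanish on $B^N(\tilde x,\ell/2)$, so
\[
|\nabla U(\tilde x)|\leq C\fint_{B^N(\tilde x,\ell)}\Bigl(\frac{|U|}\ell+|\nabla U|\Bigr)+C\int_0^{2\ell}\fint_{B^N(\tilde x,t)}|\Delta_NU|\,\drm t .
\]
Insert~\eqref{eq:lapN} and apply Lemma~\ref{lem:means}. The difference $\Delta_{g^\delta}u-\Delta u$ is bounded uniformly in $\delta$ and is supported in $\{s\leq\delta\}$. Its contribution therefore vanishes as $\delta\to0$, by dominated convergence. On $B(x,2t)$ we have
\[
\frac{m'}m\min(1,s/t)\leq\frac1{\max(s,t)}\leq\frac4{s(x)+t}.
\]
Using~\eqref{eq:cacc}, we arrive at
\begin{equation}\label{eq:potential}
|\nabla u(x)|\leq CQ+C\int_0^{2\ell}\fint_{B(x,2t)}|w|\ \frac{\drm t}{s(x)+t}.
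\end{equation}

\emph{Step 2: the normal derivative.} Let $\lambda\in(0,1)$ and $\sigma:=\min(s(x),\ell)$. Since $|w|\leq|\nabla u|$, the range $t<\lambda\sigma$ contributes at most $\lambda G$ to the integral in~\eqref{eq:potential}.

If $s(x)\geq\ell$, the remaining range contributes at most $C_\lambda Q$, by~\eqref{eq:vol} and~\eqref{eq:cacc}. If $s(x)<\ell$, let $y\in\partial M$ be the point nearest to $x$. Then $B(x,2t)\subset B(y,2(s(x)+t))$. For $t\geq\lambda\sigma$, the volumes of these two balls agree up to a factor $C_\lambda$. By Lemma~\ref{lem:dini} and~\eqref{eq:cacc}, the remaining range now contributes at most
\[
C_\lambda\int_0^{6\ell}W(t)\,\frac{\drm t}t\leq C_\lambda\bigl(Q+\ell^{\alpha/2}G\bigr).
\]
Choose first $\lambda$ and then $\ell_2$ small. In both cases we obtain
\begin{equation}\label{eq:absorbG}
|\nabla u(x)|\leq\tfrac14G+CQ .
\end{equation}
By continuity, this also holds for $x\in\partial M$.

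\emph{Step 3: absorption.} We may assume $\nabla u(x_0)\neq0$. Let $x$ maximize $(R-d(x_0,\cdot))|\nabla u|$ on $\overline{B(x_0,R)}$, and put $\ell=(R-d(x_0,x))/40$. Then $B(x,20\ell)\subset B(x_0,R)$ and $G\leq2|\nabla u(x)|$. So~\eqref{eq:absorbG} gives $|\nabla u(x)|\leq CQ$. Hence $R|\nabla u(x_0)|\leq40\ell|\nabla u(x)|\leq C\ell Q$, which implies the claim.
\end{proof}

The passage from kernel bounds to~\eqref{eq:LY} below uses no curvature. Li--Yau inequalities in the general setting of Dirichlet spaces are the subject of the recent preprint~\cite{Dir26}. We claim no priority for this step, and include a short proof to keep the article self-contained.

\begin{proof}[Proof of Theorem~\ref{main2}]
Theorems~\ref{main1} and~\ref{thm:GSC} give~\eqref{eq:gauss} and a Gaussian bound for $t\Delta h_t=-t\partial_th_t$. Proposition~\ref{prop:lipschitz}, applied to $h_t(\cdot,y)$ with $R=\min(\sqrt t,\ell_2)$, then gives~\eqref{eq:gradkernel}.

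It follows that there is a structural $L\geq3$ with
\[
h_\tau+\sqrt\tau\,|\nabla_xh_\tau|\leq Ch_{L\tau}\qquad\text{whenever }L\tau\leq r^2=9 .
\]
Let $v\geq0$ solve the Neumann heat equation for $t\geq t_0$. Integrate the last inequality against $v(t_1-\tau)$, where $\tau=(t_2-t_1)/(L-1)$. This gives a structural $C_1\geq1$ such that, pointwise on $M$,
\begin{equation}\label{eq:harnack}
v(t_1)+\sqrt{t_2-t_1}\,|\nabla v(t_1)|\leq C_1v(t_2)\qquad\text{if }0<t_2-t_1\leq\min(1,t_1-t_0).
\end{equation}
Now let $u$ be a positive solution of~\eqref{eq:heat}. For $\lambda>0$, the function $v_\lambda:=\partial_tu+\lambda u$ is again a solution, and for $0<\tau<t$,
\begin{equation}\label{eq:voc}
u(t)=\euler^{-\lambda\tau}u(t-\tau)+\int_0^\tau\euler^{-\lambda\xi}\,v_\lambda(t-\xi)\,\drm\xi .
\end{equation}

\emph{The time derivative.} Put $b:=\ln(2C_1)$ and $\mu:=1-1/(2C_1)$. Suppose that $\lambda\geq b$ and $v_\lambda(t_0)\geq0$. By the maximum principle, $v_\lambda\geq0$ at all later times. For $t\geq t_0+2b/\lambda$, use~\eqref{eq:voc} with $\tau=b/\lambda$, and apply~\eqref{eq:harnack} to $u$ and to $v_\lambda$. We obtain
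\[
u(t)\leq\tfrac12u(t)+C_1\lambda^{-1}v_\lambda(t),\qquad\text{that is,}\qquad v_{\mu\lambda}(t)\geq0 .
\]
Fix $\lambda\geq b$ and $t_0>0$. By compactness of $M$, $v_{\lambda\mu^{-j}}(t_0)\geq0$ for some $j$. Apply the previous step $j$ times. The total waiting time is at most $2b\lambda^{-1}\sum_{i\geq0}\mu^i=4bC_1/\lambda$. Since $t_0>0$ was arbitrary,
\begin{equation}\label{eq:timederivative}
\partial_tu\geq-\max(b,4bC_1/t)\,u .
\end{equation}

\emph{The gradient.} Fix $t>0$ and put $\lambda:=16bC_1(1+1/t)$. By~\eqref{eq:timederivative}, $v_\lambda\geq\lambda u/2>0$ from time $t/2$ on. Note that $1/\lambda\leq\min(1,t/4)$. For $\tau\leq1/\lambda$, differentiate~\eqref{eq:voc} in space and use~\eqref{eq:harnack}:
\[
|\nabla u(t)|\leq C_1\bigl(\tau^{-1/2}u(t)+2\tau^{1/2}v_\lambda(t)\bigr).
\]
At a given point we may choose $\tau=u/(2v_\lambda)\leq1/\lambda$. This gives
\[
|\nabla u|^2\leq8C_1^2\,u\,(\partial_tu+\lambda u),
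\]
which is~\eqref{eq:LY}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:eigen}]
In this proof constants may also depend on $D$. By~\eqref{eq:vol}, the number of disjoint balls of a given radius is uniformly bounded, so Gromov's criterion gives precompactness.

The map $x\mapsto\tilde x$ is a section of $\pi$, so $b_1(M)\leq b_1(N)$. By Proposition~\ref{prop:kato} and~\cite{Car19}, $b_1(N)$ is bounded in terms of $n$ and an upper bound for $\diam(N)/\sqrt{\tau_0}$. Moreover, $\diam N\leq2D+2$.

By~\eqref{eq:gauss}, $h_1\geq c/\Vol(M)$. Applying the non-negative kernel $h_1-c/\Vol(M)$ to an eigenfunction of mean zero gives $\euler^{-\eta_1}\leq1-c$. So $\eta_1\geq c$. By~\eqref{eq:gauss} and~\eqref{eq:vol}, $\sum_i\euler^{-t\eta_i}\leq Ct^{-n/2}$ for $t\leq1$. With $t=\min(1,1/\eta_j)$ we get $j\leq C\max(1,\eta_j)^{n/2}\leq C\eta_j^{n/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:domains}]
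Here constants depend on $n,p,r,R$. For small $\epsilon'$, the volume comparison of~\cite{PW97,PW01} gives $\Vol(\hat B(z,r/2))\geq c\Vol(\hat B(z,R))$ for all $z$. By the interior rolling ball condition, every intrinsic ball $B(x,r)$ of $\overline\Omega$ contains some ball $\hat B(z,r/2)$. In turn, $\hat B(z,R)$ contains the $r$-neighborhood $\Omega'$ of $\Omega$. Therefore
\[
V(x,r)\geq c\Vol(\Omega),\qquad\int_{\Omega'}\rho_-^p\leq C(\epsilon')^p\Vol(\Omega).
\]
The first inequality bounds the intrinsic diameter of $\overline\Omega$ by some $D=D(n,p,r,R)$.

By the exterior rolling ball condition, the outward normal exponential map is a diffeomorphism onto its image up to distance $r$. Follow each normal geodesic from exterior distance $r/2$ back to $\partial\Omega$, with parameter $t\in(0,r/2]$. Apply Lemma~\ref{lem:riccati} with $K_0=0$, $k_0=\rho_-$ and $\bar y=(n-1)/t$. At the endpoint, $y=-\cH$ and $J=1$. Integration gives
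\[
\int_{\partial\Omega}\Bigl(\cH+\frac{2(n-1)}r\Bigr)_-^{2p-1}\leq C\int_{\Omega'}\rho_-^p .
\]
So for small $\epsilon'$, $\overline\Omega$ is $(D,\epsilon)$-admissible with $q=2p-1$, $K=0$ and $H=2(n-1)/r$.
\end{proof}

\appendix
\section{Appendix: Proofs of Lemmas~\ref{lem:riccati} and~\ref{lem:star}}\label{appendix}

\begin{proof}[Proof of Lemma~\ref{lem:riccati}]
Where $\psi>0$, subtracting the two differential inequalities gives
\[
\psi'+\frac{\psi^2+2\bar y\psi}{n-1}\leq k_0 .
\]
There we also have $J'=(\psi+\bar y)J$. Since $2p-1>n-1$ and $\bar y\geq0$, it follows that
\[
(\psi^{2p-1}J)'\leq(2p-1)k_0\psi^{2p-2}J-\frac{2p-n}{n-1}\,\psi^{2p}J .
\]
This is trivially true where $\psi=0$. Apply Young's inequality to the first term on the right.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:star}]
The paths forming $S$ are minimizing geodesics in the interior, so we can use polar coordinates at $z$. Consider a ray that stays in $S$ up to length $l\in(\sigma,\ell]$, with volume density $J$. Apply Lemma~\ref{lem:riccati} with $K_0=K$, $k_0=k$ and $\bar y=(n-1)/t+b$, where $b=\sqrt{(n-1)K}$. Since $\psi^{2p-1}J\to0$ as $t\to0$, we get $\int_0^l\psi^{2p}J\leq C\int_0^lk^pJ$.

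The function $F=\euler^{-bt}t^{1-n}J$ satisfies $F'\leq\psi F$. Let $t_0\in(\sigma/2,\sigma)$ and $F^*:=\sup_{[t_0,l)}F$. By H\"older's inequality,
\[
F^*\leq F(t_0)+(F^*)^{1-\frac1{2p}}\Bigl(\int_0^l\psi^{2p}J\Bigr)^{\frac1{2p}}\Bigl(\int_0^\ell t^{-\frac{n-1}{2p-1}}\,\drm t\Bigr)^{1-\frac1{2p}} .
\]
Hence $F^*\leq CF(t_0)+C\ell^{2p-n}\int_0^lk^pJ$. Averaging over $t_0$ gives
\[
\int_\sigma^lJ\leq C\ell^n\sup_{[\sigma,l)}F\leq C\Bigl(\frac\ell\sigma\Bigr)^n\int_0^\sigma J+C\ell^{2p}\int_0^lk^pJ .
\]
Integrate over all directions.
\end{proof}

\end{document}
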